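\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper, margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\rot}{rot}
\newcommand{\vr}{\varrho}
\newcommand{\ep}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\loc}{\mathrm{loc}}

\newtheorem{tw}{Theorem}[section]
\newtheorem{lem}[tw]{Lemma}
\newtheorem{prop}[tw]{Proposition}
\numberwithin{equation}{section}

\title{Reacting compressible mixtures with degenerate diffusion --\\ global weak solutions in the presence of vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
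We prove the global existence of bounded weak solutions for a mixture of $N$ reacting components with partial pressures $p_i=\vr_i^{\gamma_i}/m_i$, diffusion fluxes $F_i=\nabla p_i-\frac{\vr_i}{\vr}\nabla p$, and a velocity given by the compressible Stokes system. Mucha, Ne\v{c}asov\'a and Szlenk obtained solutions of this model under the hypothesis that all approximate densities stay uniformly positive. We remove that hypothesis: each component, and also the total density, may vanish. The only regularity assumption is on the total initial density, for which piecewise $H^1$ is enough. We also admit general mass-conserving reactions and a wider range of exponents, which includes ideal gases.

The proof rests on an $H^1$ estimate with a weight that is carried by the flow, is positive almost everywhere and has a square integrable gradient itself. The gradients in the fluxes are understood in the corresponding weighted sense.
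\end{abstract}

\noindent
\textbf{keywords:} compressible Stokes system, reacting mixtures, cross-diffusion, vacuum, weighted estimates

\section{Description of the system}

Compressible mixtures with multicomponent diffusion lead to systems that are neither parabolic nor hyperbolic. The diffusion fluxes add up to zero, so the total density is merely transported, and they degenerate further when a component disappears. The models, and their theory near equilibrium, are presented in \cite{Gi}. Here we are concerned with large data, for the model of slow reacting flow studied by Mucha, Ne\v{c}asov\'a and Szlenk \cite{MNS}.

Let $\Omega\subset\mathbb{R}^3$ be a bounded domain of class $C^{2,\theta}$, $0<\theta\le1$, and let $Q_T=(0,T)\times\Omega$. The densities $\vec\vr=(\vr_1,\dots,\vr_N)$ and the velocity $u$ satisfy
\begin{equation}\label{system}
\begin{aligned}
\partial_t\vr_i+\ddiv(\vr_iu)-\ddiv F_i&=\omega_i(\vec\vr\,),\qquad i=1,\dots,N,\\
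-\mu\Delta u-(\mu+\lambda)\nabla\ddiv u+\nabla p(\vec\vr\,)&=0,
\end{aligned}
\end{equation}
with constant viscosities $\mu>0$, $\lambda+\frac23\mu>0$. We prescribe $\vr_i|_{t=0}=\vr_{0,i}$ and
\begin{equation}\label{slip}
u\cdot n=0,\qquad \big(2\mu(\mathbb{D}u)n+fu\big)\times n=0,\qquad F_i\cdot n=0\qquad\text{on }\partial\Omega,
\end{equation}
where $n$ is the outer normal, $\mathbb{D}u$ is the symmetric gradient and $f>0$ is a constant. With $\vr=\sum_i\vr_i$, the constitutive relations are
\begin{equation}\label{flux}
p=\sum_{i=1}^Np_i,\qquad p_i=p_i(\vr_i)=\frac1{m_i}\vr_i^{\gamma_i},\qquad F_i=\nabla p_i-\frac{\vr_i}{\vr}\nabla p,
\end{equation}
where $m_i>0$ and $\gamma_i\ge1$. Quotients such as $\vr_i/\vr$ and $|F_i|^2/\vr_i$ are set to zero where the denominator vanishes. The production rates are locally Lipschitz functions on $[0,\infty)^N$, subject only to
\begin{equation}\label{omega}
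\sum_{i=1}^N\omega_i=0,\qquad \omega_i(\vec\vr\,)\ge0\quad\text{if }\vr_i=0.
\end{equation}

We write $u=\cS p$ for the weak solution of the momentum equation. This is the field $u\in H^1(\Omega)^3$ with $u\cdot n=0$ such that
\begin{equation}\label{stokes}
a(u,v):=\int_\Omega\big(2\mu\,\mathbb{D}u:\mathbb{D}v+\lambda\ddiv u\ddiv v\big)\dd x+f\int_{\partial\Omega}u\cdot v\dd S=\int_\Omega p\ddiv v\dd x
\end{equation}
for all $v\in H^1(\Omega)^3$ with $v\cdot n=0$. It exists and is unique by Korn's inequality.

\subsection{Main results}

The construction in \cite{MNS} starts from the regularized system
\begin{equation}\label{approx}
\partial_t\vr_i+\ddiv(\vr_iu)-\ddiv F_i=\omega_i(\vec\vr\,)+\ep\Delta\vr_i,\qquad u=\cS p(\vec\vr\,),
\end{equation}
with no-flux boundary conditions. Theorem 1.2 of that paper solves \eqref{approx} for one irreversible reaction and exponents $\gamma_i>1$ with
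\begin{equation}\label{old}
2\gamma_{\max}<3\gamma_{\min}-\gamma_S+1,
\end{equation}
where $\gamma_S$ is the largest exponent among the products. Its Theorem 1.3 passes to the limit $\ep\to0$, assuming that $\vr_{i,\ep}>c>0$ in $Q_T$ for all $i$ and $\ep$. This is a hypothesis on the approximate solutions, and it is not derived there from conditions on the data. It necessarily fails if, for instance, the product of the reaction is initially absent. Our aim is an existence theorem with assumptions on the data only.

We begin with the regularized problem. Let $0<\ep<1$. Initial data are called \emph{admissible} if
\[
0\le\vr_{0,i,\ep}\in C^2(\overline\Omega),\qquad \partial_n\vr_{0,i,\ep}=0\ \text{ on }\partial\Omega,\qquad \vr_{0,\ep}:=\sum_i\vr_{0,i,\ep}>0\ \text{ in }\overline\Omega.
\]
By a solution of \eqref{approx} on $(0,T)$ we mean nonnegative functions $\vr_i\in L^\infty(Q_T)\cap L^2(0,T;H^1)$ with $\partial_t\vr_i\in L^2(0,T;(H^1)^*)$ and admissible initial values, such that for a.e.\ $t$
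\begin{equation}\label{approxweak}
\langle\partial_t\vr_i,\varphi\rangle+\int_\Omega(F_i+\ep\nabla\vr_i-\vr_iu)\cdot\nabla\varphi\dd x=\int_\Omega\omega_i(\vec\vr\,)\varphi\dd x\qquad\text{for all }\varphi\in H^1(\Omega).
\end{equation}
A solution is global if this holds for every $T$.

\begin{tw}\label{appr_th}
Assume \eqref{omega} and
\begin{equation}\label{gammas}
2\gamma_{\max}<3\gamma_{\min}+1.
\end{equation}
For all admissible data with $\vr_{0,\ep}\le M_0$, system \eqref{approx} has a global solution, and
\[
\vr\le M\quad\text{in }(0,\infty)\times\Omega.
\]
The constant $M$ depends only on $M_0$, $\Omega$, $N$, $\mu$, $\lambda$, $f$, $m_i$ and $\gamma_i$.
\end{tw}

Condition \eqref{gammas} is \eqref{old} with the term $\gamma_S$ deleted. It holds for every choice of $\gamma_i\in(1,2]$ and for every choice of $\gamma_i\in[1,2)$. In particular, it covers ideal gases with different molar masses.

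In the limit we have to give a meaning to the gradients in \eqref{flux}. A \emph{weight} is a function $w$ with $0<w\le1$ a.e.\ and $w\in L^2(0,T;H^1_\loc(\Omega))$ for all $T$. If $v$ is bounded and $wv\in L^2(0,T;H^1_\loc(\Omega))$, we put
\begin{equation}\label{grad}
\nabla v:=\frac1w\big(\nabla(wv)-v\nabla w\big).
\end{equation}
For a.e.\ $t$ the function $v(t)$ is a quotient of Sobolev functions. Hence it is approximately differentiable a.e.\ \cite[Section 6.1]{EG}, and \eqref{grad} is its approximate gradient. Thus \eqref{grad} does not depend on $w$, and it agrees with the distributional gradient whenever $v(t)\in W^{1,1}_\loc$.

A \emph{global weak solution} of \eqref{system}--\eqref{flux} consists of functions $0\le\vr_i\in L^\infty(Q_T)$ and $F_i\in L^2(Q_T)$ (for all $T$), and $u=\cS p(\vec\vr\,)$, with the following two properties.
\begin{itemize}
\item For all $\varphi\in C^1_c([0,\infty)\times\overline\Omega)$,
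\begin{equation}\label{weak}
\int_0^\infty\!\!\int_\Omega\big(\vr_i\partial_t\varphi+(\vr_iu-F_i)\cdot\nabla\varphi+\omega_i(\vec\vr\,)\varphi\big)\dd x\dd t+\int_\Omega\vr_{0,i}\varphi(0)\dd x=0.
\end{equation}
\item There is a weight $w$ with $wp_i\in L^2(0,T;H^1_\loc(\Omega))$ for all $i$ and $T$, and $F_i=\nabla p_i-\frac{\vr_i}{\vr}\nabla p$ holds a.e.\ in $(0,\infty)\times\Omega$, the vacuum set included.
\end{itemize}

Our weight solves an explicit equation. Fix $d\in C^2(\overline\Omega)$ with $0<d\le1$ in $\Omega$ and $d=\mathrm{dist}(\cdot,\partial\Omega)$ near $\partial\Omega$. Using the Euclidean norm on matrices, set
\begin{equation}\label{g}
b=\frac{u\cdot\nabla d}{d},\qquad g=|\nabla u|+2|b|.
\end{equation}
The main result of the paper is the following.

\begin{tw}\label{main_th}
Assume \eqref{omega} and \eqref{gammas}. Let $0\le\vr_{0,i}\in L^\infty(\Omega)$ and $\vr_0=\sum_i\vr_{0,i}$. Suppose that
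\begin{equation}\label{data}
w_0\vr_0\in H^1(\Omega)\quad\text{for some }w_0\in H^1(\Omega)\text{ with }0<w_0\le1\text{ a.e.}
\end{equation}
Then \eqref{system}--\eqref{flux} has a global weak solution with the following properties.
\begin{enumerate}
\item[(a)] $\vr$ and $\ddiv u$ are bounded in $(0,\infty)\times\Omega$, $\nabla u\in L^\infty(0,\infty;BMO)$, and $|F_i|^2/\vr_i\in L^1(Q_T)$ for all $T$.
\item[(b)] The weight belongs to $C([0,\infty);L^2)$, is positive a.e.\ at every time, and solves
\begin{equation}\label{weight_eq}
\partial_tw+u\cdot\nabla w+gw=0,\qquad w(0)=w_0.
\end{equation}
For all $T$ we have $d^2\nabla w,\ d^2\nabla(w\vr)\in L^\infty(0,T;L^2)$ and $d^2w\nabla p_i\in L^2(Q_T)$.
\item[(c)] If $\vr_0\in H^1(\Omega)$ and $w_0=1$, then
\[
\int_\Omega w(t)^{-c_0/t}\dd x\le Ce^{Ct}\qquad\text{for all }t>0,
\]
where $c_0,C>0$ depend on the initial data only through $\|\vr_0\|_{L^\infty}$. Moreover, $p_i\in L^2(0,T_r;W^{1,r}_\loc(\Omega))$ for $1<r<2$ and $T_r=c_0(\frac1r-\frac12)$.
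\end{enumerate}
\end{tw}

No regularity and no lower bound is required of the individual components. Condition \eqref{data} holds whenever $\vr_0\in H^1_\loc(U)$ for an open set $U\subset\Omega$ of full measure. Indeed, take $w_0=\sum_kc_k\chi_k$, where $0\le\chi_k\in C_c^\infty(U)$, the sets $\{\chi_k>0\}$ cover $U$, and $c_k>0$ tends to zero fast enough. So the total density may have jumps and vacuum regions.

Theorem \ref{main_th} follows from Theorem \ref{appr_th} and the next result, which replaces \cite[Theorem 1.3]{MNS} and needs no relation between the exponents.

\begin{tw}\label{conv_th}
Let $\gamma_i\ge1$ be arbitrary and assume \eqref{omega}. Let $(\vec\vr_\ep,u_\ep)$, $\ep\to0$, be global solutions of \eqref{approx} with $\vr_\ep\le M$ and $\vr_{0,i,\ep}\to\vr_{0,i}$ in $L^2(\Omega)$. Suppose that there are $w_{0,\ep}\in C^2(\overline\Omega)$ with $0\le w_{0,\ep}\le1$ and $\partial_nw_{0,\ep}=0$, converging in $L^2(\Omega)$ to an a.e.\ positive function $w_0$, such that
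\begin{equation}\label{prepared}
\sup_\ep\int_\Omega\big(|\nabla w_{0,\ep}|^2+w_{0,\ep}^2|\nabla\vr_{0,\ep}|^2\big)\dd x<\infty.
\end{equation}
Then, along a subsequence and for all $T,q<\infty$,
\[
\vr_{i,\ep}\to\vr_i\ \text{ in }L^q(Q_T),\qquad u_\ep\to u\ \text{ in }L^q(0,T;W^{1,q}),\qquad F_{i,\ep}\rightharpoonup F_i\ \text{ in }L^2(Q_T).
\]
The limit is a global weak solution satisfying (a) and (b). If $w_{0,\ep}=1$, it also satisfies (c), with constants determined by $M$.
\end{tw}

Two limitations should be stated. The conditional theorem of \cite{MNS} does not need \eqref{data}, and we do not treat a total initial density that is merely bounded. Also, we do not prove that the $p_i$ have unweighted Sobolev regularity for all times; part (c) gives it on an initial interval.

The idea of the proof is as follows. The entropy $\sum_i\vr_i\log\vr_i$ controls all the $\nabla p_i$ in terms of $\nabla\vr$. In turn, $\nabla\vr$ could be estimated from the continuity equation if $\nabla u$ were bounded, but $\nabla u$ is only in $BMO$. The damping in \eqref{weight_eq} compensates for this. However, placing $w$ in the diffusion term produces $\nabla w$, and the equation for $\nabla w$ contains $w\nabla^2u$. The loop is closed by an elliptic estimate of the form
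\[
\|w\nabla^2u\|_{L^2}\lesssim\|w\nabla p\|_{L^2}+\|p\|_{L^\infty}\big(1+\|\nabla w\|_{L^2}\big),
\]
which requires no Muckenhoupt condition on $w$. The paper is organized as follows.
\begin{itemize}
\item Section \ref{apriori} contains the a priori estimates. The upper bound on $\vr$ uses only the continuity and momentum equations, which is why the reactions play no role in \eqref{gammas}.
\item Section \ref{existence} proves Theorem \ref{appr_th}.
\item Section \ref{limit} contains the weighted estimates and the proofs of Theorems \ref{conv_th} and \ref{main_th}.
\item Section \ref{nondiff} extends the result to mixtures in which some components do not diffuse.
\end{itemize}

\subsection{Bibliographical remarks}

For Maxwell--Stefan diffusion without compressible flow, see J\"ungel and Stelzer \cite{JS} and, for strong solutions with special friction coefficients, the recent work of Bothe \cite{Bo}. Strong solutions for compressible mixtures, local in time or near equilibrium, are constructed in \cite{Gi,PSZ}.

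The large data results for compressible mixtures known to us avoid the degeneracy in various ways. Feireisl, Petzeltov\'a and Trivisa \cite{FPT} use Fick's law and a pressure independent of the composition. In \cite{Za,MPZ2} the viscosities depend on the density, and the Bresch--Desjardins entropy controls $\nabla\vr$. In \cite{MPZ1} the velocity and a Sobolev regular total density are given. Dreyer, Druet, Gajewski and Guhlke \cite{DDGG} allow constant viscosities, but take a mobility matrix that is uniformly positive on $\{(1,\dots,1)\}^\perp$. Druet \cite{Dr} treats Maxwell--Stefan diffusion in ideal mixtures, with friction coefficients that have a prescribed singular behaviour at low pressure. As here, his flux law is an almost everywhere identity between generalized gradients. Most of these papers include inertia, which we do not, but none of them covers \eqref{flux} with constant viscosities. The closest work is \cite{MNS}. We refer to its revised version, in which compactness is asserted only for positive densities.

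Several of our tools are borrowed. The regularization \eqref{approx}, and the use of the effective viscous flux with slip conditions to bound $\vr$, come from \cite{MNS}. Weights solving a damped transport equation, and the logarithmic estimate that keeps them positive, are due to Bresch and Jabin \cite{BJ}; see \cite{BMZ} for a two-fluid Stokes system. In those works the weight enters a two-point functional and its gradient is not needed. The new step here is to estimate $\nabla w$ together with $w\nabla\vr$. The control of the species gradients through $\nabla\vr$ appears, for linear pressures and without weights, in \cite{MPZ1}. The elliptic estimate above is a variant of Calder\'on's commutator estimate \cite{Ca}, which we derive from the div--curl lemma of \cite{CLMS}. The loss of integrability with time in part (c) resembles the one known for transport by fields with exponentially integrable gradient \cite{BN}.

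\section{A priori estimates}\label{apriori}

Put $\nu=2\mu+\lambda$ and $\cL=\partial_t+u\cdot\nabla-\ep\Delta$, and write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$. We use two standard linear results. The first is the elliptic estimate for \eqref{stokes}, in the form used in \cite[Section 2]{MNS}:
\begin{equation}\label{elliptic}
\|\cS p\|_{W^{1,q}}\le C_q\|p\|_q\quad(2\le q<\infty),\qquad\|\nabla\cS p\|_{BMO(\Omega)}\le C\|p\|_\infty.
\end{equation}
The second is parabolic regularity \cite[Chapters III and IV]{LSU}.

\begin{prop}\label{parabolic}
Let $u\in L^\infty(Q_T)$, let $c,h\in L^q(Q_T)$ for all $q<\infty$, and let $z_0\in C^2(\overline\Omega)$ with $\partial_nz_0=0$. The problem $\cL z+cz=h$, $\partial_nz=0$, $z(0)=z_0$ has a unique bounded weak solution and obeys the comparison principle. Moreover, $\partial_tz,\nabla^2z\in L^q(Q_T)$ for all $q<\infty$, and $z,\nabla z\in C(\overline{Q_T})$.
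\end{prop}

We first show that the effective viscous flux is more integrable than the pressure. The case $s=\infty$ below is the estimate used in \cite{MNS}.

\begin{lem}\label{G_lem}
Let $p\in L^\infty(\Omega)$ and $G=p-\nu\ddiv\cS p$. If $r,s\in[1,\infty]$ and $0<\frac1r-\frac1s<\frac13$, then $\|G\|_s\le C\|p\|_r$.
\end{lem}

\begin{proof}
Let $u=\cS p$. For fields tangent to the boundary, integration by parts gives
\[
a(u,v)=\int_\Omega(\mu\rot u\cdot\rot v+\nu\ddiv u\ddiv v)\dd x+\int_{\partial\Omega}Bu\cdot v\dd S,\qquad Bu=fu-2\mu(u\cdot\nabla)n.
\]
Hence $\int_\Omega G\Delta\psi\dd x=\int_{\partial\Omega}Bu\cdot\nabla\psi\dd S$ for all $\psi\in H^2(\Omega)$ with $\partial_n\psi=0$. Let $\cN(x,y)$ be the Neumann function of $\Delta$ in $\Omega$. It satisfies the classical bounds $|\cN|\le C|x-y|^{-1}$ and $|\nabla_y\cN|\le C|x-y|^{-2}$. We obtain
\[
G(x)=\frac1{|\Omega|}\int_\Omega p\dd y+\int_{\partial\Omega}Bu(y)\cdot\nabla_y\cN(x,y)\dd S_y.
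\]
Let $q>3$ and $\alpha=\min(\theta,1-\frac3q)$. By \eqref{elliptic}, $\|Bu\|_{C^\alpha(\partial\Omega)}\le C\|p\|_q$. Let $x^*$ be a boundary point nearest to $x$, and put $\xi=Bu(x^*)$. Since $|y-x^*|\le2|y-x|$ on $\partial\Omega$, the contribution of $Bu-\xi$ to the last integral is at most
\[
C\|p\|_q\int_{\partial\Omega}|y-x^*|^{\alpha-2}\dd S_y\le C\|p\|_q.
\]
The field $\nabla_y\cN$ is tangential, so the contribution of $\xi$ equals $\int_{\partial\Omega}(\ddiv_{\partial\Omega}n)(\xi\cdot n)\cN\dd S_y$, which is bounded by $C|\xi|$. Thus $\|G\|_\infty\le C\|p\|_q$.

The map $p\mapsto G$ is symmetric on $L^2$, because $\int_\Omega p\ddiv\cS\tilde p\dd x=a(\cS p,\cS\tilde p)$. By duality, $\|G\|_{q'}\le C\|p\|_1$. The Riesz--Thorin theorem with $\frac1q=\frac1r-\frac1s$ gives the claim.
\end{proof}

Now let $(\vec\vr,u)$ be a solution of \eqref{approx} on $(0,T)$. By \eqref{elliptic} and Lemma \ref{G_lem}, $u$ and $\ddiv u$ are bounded. Summing the equations, we get
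\begin{equation}\label{total}
\cL\vr=-\vr\ddiv u,\qquad\partial_n\vr=0.
\end{equation}
So $\vr$ has the regularity of Proposition \ref{parabolic}, and it has a positive lower bound depending on $\ep$. For convex $\beta\in C^{1,1}_\loc(0,\infty)$,
\begin{equation}\label{renorm}
\nu\ddt\int_\Omega\beta(\vr)\dd x\le\int_\Omega\big(\vr\beta'(\vr)-\beta(\vr)\big)(G-p)\dd x.
\end{equation}

\begin{lem}\label{bound_lem}
If \eqref{gammas} holds and $\vr_{0,\ep}\le M_0$, then $\vr\le M$ in $Q_T$, with $M\ge\max(M_0,1)$ as in Theorem \ref{appr_th}.
\end{lem}

\begin{proof}
We raise the integrability of $\vr$ by small increments. All constants are independent of $\ep$, $T$ and $\omega_i$.

\smallskip
{\bf Step I.} We choose the increment. For $l\in[1,4\gamma_{\max}]$ and small $\eta\ge0$ define
\[
k=l+\eta,\qquad r=1+\frac k{\gamma_{\max}},\qquad\frac1s=\Big(\frac1r-\frac13\Big)_++\eta,\qquad\kappa=\frac1r+\frac{\eta+l/s}{\eta+\gamma_{\min}}.
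\]
Suppose first that $\eta=0$. If $l\ge2\gamma_{\max}$, then $\kappa=1/r<1$. If $1\le l\le2\gamma_{\max}$, then by \eqref{gammas}
\[
1-\kappa=\frac{l\,(3\gamma_{\min}+l-2\gamma_{\max})}{3\gamma_{\min}(\gamma_{\max}+l)}>0.
\]
By uniform continuity we can fix $\eta>0$ such that $\kappa<1$ and $0<\frac1r-\frac1s<\frac13$ for all $l\in[1,4\gamma_{\max}]$.

\smallskip
{\bf Step II.} Assume that $\sup_t\|\vr\|_l\le C$ for such an $l$. We prove the same bound for $k=l+\eta$. Let $D=1+\int_\Omega\vr^kp\dd x$. Where $\vr\ge N$ we have $c\vr^{\gamma_{\min}}\le p\le C\vr^{\gamma_{\max}}$, and therefore
\[
\int_\Omega\big(\vr^k+\vr^{k+\gamma_{\min}}+p^r\big)\dd x\le CD.
\]
Write $ks'=(1-\vartheta)l+\vartheta(k+\gamma_{\min})$, where $s'$ is conjugate to $s$. Then $\vartheta/s'=\kappa-1/r$. Since $0<\kappa-1/r<1/s'$, we have $0<\vartheta<1$. H\"older's inequality and Lemma \ref{G_lem} give
\[
\int_\Omega\vr^k|G|\dd x\le\|G\|_s\Big(\int_\Omega\vr^{ks'}\dd x\Big)^{1/s'}\le CD^{1/r}D^{\vartheta/s'}=CD^\kappa.
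\]
Taking $\beta(\vr)=\vr^k$ in \eqref{renorm}, we find
\[
\frac\nu{k-1}\ddt\int_\Omega\vr^k\dd x\le1-D+CD^\kappa\le C-c\int_\Omega\vr^k\dd x.
\]
Hence $\sup_t\|\vr\|_k\le C$.

\smallskip
{\bf Step III.} Conservation of mass gives the bound for $l=1$. After finitely many increments we reach $k\ge4\gamma_{\max}$. Then $\sup_t\|p\|_4\le C$, and $|G|\le C_1$ by Lemma \ref{G_lem}. Choose $M\ge\max(M_0,1)$ so that $p\ge C_1$ wherever $\vr\ge M$. For $\beta(\vr)=(\vr-M)_+^2$ the right-hand side of \eqref{renorm} is nonpositive. It follows that $\vr\le M$.
\end{proof}

Next we estimate the fluxes. Let $h_i(s)=\int_1^sp_i'(y)y^{-1}\dd y$. By \eqref{omega} and Lipschitz continuity, $\omega_i\ge-C\vr_i$ on bounded sets. Also, $|h_i(s)|\le C|\log s|$ for $s\le1$. Consequently, on bounded sets and uniformly in $\delta\in(0,1)$,
\begin{equation}\label{react}
\omega_i\,h_i(\vr_i+\delta)\le C,\qquad\omega_i\log(\vr_i+\delta)\le C,\qquad0\le\vr_ih_i'(\vr_i+\delta)\le C.
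\end{equation}
Note also that $\nabla\vr_i$, $\nabla p_i$ and $F_i$ vanish a.e.\ on $\{\vr_i=0\}$.

\begin{lem}\label{energy_lem}
Let $\gamma_i\ge1$ be arbitrary and let $\vr\le M$. Then, for all $q\ge2$ and a.e.\ $t$,
\begin{equation}\label{u_est}
\|u\|_\infty+\|\ddiv u\|_\infty+\|\nabla u\|_{BMO}\le C,\qquad\|u\|_{W^{1,q}}+\|g\|_q\le Cq,
\end{equation}
with $C$ independent of $\ep$, $T$ and $\omega_i$. Moreover, with $C_T$ independent of $\ep$,
\begin{equation}\label{energy}
\int_{Q_T}\Big(\sum_i\frac{|F_i|^2}{\vr_i}+\ep\frac{|\nabla\vr|^2}\vr+\ep^2\sum_i|\nabla\vr_i|^2\Big)\dd x\dd t\le C_T.
\end{equation}
\end{lem}

\begin{proof}
The bounds on $u$ follow from \eqref{elliptic}, Lemma \ref{G_lem} and the John--Nirenberg inequality. The function $u\cdot\nabla d$ vanishes on $\partial\Omega$, so Hardy's inequality gives $\|b\|_q\le C\|u\|_{W^{1,q}}$ with $C$ independent of $q\ge2$. This proves \eqref{u_est}.

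Test \eqref{approxweak} by $h_i(\vr_i+\delta)$ and sum over $i$. The primitive of $h_i$ is bounded on bounded sets, and the term with $\ep$ is nonnegative. By \eqref{react},
\[
\int_{Q_T}\sum_ih_i'(\vr_i+\delta)p_i'(\vr_i)|\nabla\vr_i|^2\dd x\dd t\le C_T+\int_{Q_T}\Big(u+\frac{\nabla p}\vr\Big)\cdot\sum_i\vr_ih_i'(\vr_i+\delta)\nabla\vr_i\dd x\dd t.
\]
As $\delta\to0$, the last sum converges to $\nabla p$ in $L^2(Q_T)$. Recall that $\vr$ is bounded below for fixed $\ep$. Fatou's lemma now gives
\[
\int_{Q_T}\sum_i\frac{|F_i|^2}{\vr_i}\dd x\dd t=\int_{Q_T}\Big(\sum_i\frac{|\nabla p_i|^2}{\vr_i}-\frac{|\nabla p|^2}\vr\Big)\dd x\dd t\le C_T-\int_{Q_T}p\ddiv u\dd x\dd t\le C_T.
\]
The remaining two bounds follow by testing \eqref{total} by $\log\vr$ and \eqref{approxweak} by $\ep\vr_i$.
\end{proof}

\section{Existence for the approximate system}\label{existence}

In this section we prove Theorem \ref{appr_th}. Constants may depend on $\ep$ and $T$. Subsequences are chosen diagonally, so that they converge for every $T$.

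Let $L=M+1$, with $M$ from Lemma \ref{bound_lem}. Put $\hat s=\min(\max(s,0),L)$ for $s\in\mathbb{R}$, and $\varsigma=\sum_i\hat\vr_i$. For $0<\delta<1$ define
\[
h_i^\delta(s)=\int_1^sh_i'(\hat y+\delta)\dd y,\qquad H_i^\delta(s)=\int_1^sh_i^\delta(y)\dd y,\qquad p_i^\delta(s)=\int_0^s\hat y\,h_i'(\hat y+\delta)\dd y.
\]
Each $h_i^\delta$ is a bi-Lipschitz $C^1$ diffeomorphism of $\mathbb{R}$. The functions $p_i^\delta$ are Lipschitz uniformly in $\delta$. We first solve, in the weak form corresponding to \eqref{approxweak}, the system
\begin{equation}\label{approx2}
\partial_t\vr_i+\ddiv(\hat\vr_iu)-\ddiv F_i^\delta=\hat\omega_i+\ep\Delta\vr_i,\qquad u=\cS p(\hat\vr_1,\dots,\hat\vr_N),
\end{equation}
where
\[
\hat\omega_i=\omega_i(\hat\vr_1,\dots,\hat\vr_N),\qquad F_i^\delta=\nabla p_i^\delta(\vr_i)-\frac{\hat\vr_i}\varsigma\sum_j\nabla p_j^\delta(\vr_j).
\]
Here $u$ and $\hat\omega_i$ are bounded a priori. The flux $F_i^\delta$ is a linear combination of the $\nabla\vr_j$, with coefficients that are bounded continuous functions of $\vec\vr\in\mathbb{R}^N$. We have $\sum_iF_i^\delta=0$ and, with $z_i=h_i^\delta(\vr_i)$,
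\[
\sum_iF_i^\delta\cdot\nabla z_i=\sum_i\hat\vr_i|\nabla z_i|^2-\frac1\varsigma\Big|\sum_i\hat\vr_i\nabla z_i\Big|^2\ge0.
\]
Testing by $z_i$, and using $\hat\vr_i^2(h_i^\delta)'(\vr_i)\le C$ in the convective term, we therefore get
\begin{equation}\label{delta_energy}
\ddt\sum_i\int_\Omega H_i^\delta(\vr_i)\dd x+\frac\ep2\sum_i\int_\Omega(h_i^\delta)'(\vr_i)|\nabla\vr_i|^2\dd x\le C+\sum_i\int_\Omega\hat\omega_ih_i^\delta(\vr_i)\dd x,
\end{equation}
with $C$ independent of $\delta$.

\subsection{The Galerkin scheme}

As in \cite{AL}, we discretize the variables $z_i$. Let $X_J$ be the span of the first $J$ Neumann eigenfunctions of $-\Delta$, with eigenvalues $\lambda_1\le\lambda_2\le\dots$. Let $P_J$ be the projection onto $X_J$, which is orthogonal both in $L^2$ and in $H^1$. We look for $z_i^J(t)\in X_J$ with $z_i^J(0)=P_Jh_i^\delta(\vr_{0,i,\ep})$, such that $\vr_i^J=(h_i^\delta)^{-1}(z_i^J)$ satisfies \eqref{approx2} for test functions in $X_J$.

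This is a system of ordinary differential equations with a continuous right-hand side and a continuous, positive definite mass matrix. Peano's theorem gives a local solution. It satisfies \eqref{delta_energy}, and for fixed $\delta$ the function $H_i^\delta(s)$ is comparable to $(s-1)^2$. Hence the solution is global, and $\vr_i^J$ is bounded in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$.

The equation then bounds $\partial_tP_J\vr_i^J$ in $L^2(0,T;(H^1)^*)$. Moreover, $\|\vr_i^J-P_J\vr_i^J\|_2\le\lambda_{J+1}^{-1/2}\|\nabla\vr_i^J\|_2$. By the Aubin--Lions lemma, a subsequence of $\vr_i^J$ converges strongly in $L^2(Q_T)$ and weakly in $L^2(0,T;H^1)$. The limit solves \eqref{approx2}, with $\partial_t\vr_i\in L^2(0,T;(H^1)^*)$ and initial value $\vr_{0,i,\ep}$. In particular, it also satisfies \eqref{delta_energy}.

\subsection{Nonnegativity}

On the set $\{\vr_i<0\}$ we have $\hat\vr_i=0$, $F_i^\delta=0$ and $\hat\omega_i\ge0$. Testing by $\min(\vr_i,0)$ gives $\ddt\|\min(\vr_i,0)\|_2^2\le0$, so $\vr_i\ge0$. Summing the equations shows that $\int_\Omega\vr\dd x$ is constant.

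\subsection{The limit $\delta\to0$}

By \eqref{react}, $\hat\omega_ih_i^\delta(\vr_i)\le C(1+\vr_i)$ uniformly in $\delta$. Also $H_i^\delta\ge0$ and $H_i^\delta(\vr_{0,i,\ep})\le C$. Thus \eqref{delta_energy} bounds $\cD^\delta=\sum_j(h_j^\delta)'(\vr_j)|\nabla\vr_j|^2$ in $L^1(Q_T)$. Since
\begin{equation}\label{Fdelta}
|F_i^\delta|^2\le C\varsigma\,\cD^\delta,
\end{equation}
the fluxes are bounded in $L^2(Q_T)$. Testing by $\vr_i$, we bound $\vr_i$ in $L^2(0,T;H^1)$, and then $\partial_t\vr_i$ in $L^2(0,T;(H^1)^*)$.

Along a subsequence the densities converge strongly in $L^2(Q_T)$, and $F_i^\delta\rightharpoonup F_i$. The gradients $\nabla p_j^\delta(\vr_j)$ converge weakly to $\nabla p_j^0(\vr_j)$, where $p_j^0(s)=\int_0^sp_j'(\hat y)\dd y$. Passing to the limit in $\varsigma F_i^\delta$, we obtain
\[
F_i=\nabla p_i^0(\vr_i)-\frac{\hat\vr_i}\varsigma\sum_j\nabla p_j^0(\vr_j)
\]
on $\{\varsigma>0\}$. On $\{\varsigma=0\}$ both sides vanish, the left one by \eqref{Fdelta}. So the limit solves \eqref{approx2} with these fluxes.

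\subsection{Boundedness of the density}

The total density solves the Neumann problem for $\partial_t\vr-\ep\Delta\vr=-\ddiv(\varsigma u)$, and $\varsigma u$ is bounded. By the De Giorgi--Nash theorem \cite{LSU}, $\vr$ is continuous on $[0,\infty)\times\overline\Omega$. Suppose that there is a first time $T_1>0$ at which $\max_x\vr=L$. On $(0,T_1)$ no truncation is active, so we have a solution of \eqref{approx}. Lemma \ref{bound_lem} gives $\vr\le M<L$ there, which contradicts continuity. Hence the truncation is never active and $\vr\le M$. Theorem \ref{appr_th} is proved. \qed

\section{Proofs of Theorems \ref{conv_th} and \ref{main_th}}\label{limit}

Let $(\vec\vr_\ep,u_\ep)$ be as in Theorem \ref{conv_th}, with $M\ge1$, and fix $T$. Constants may depend on $T$, but not on $\ep$. We omit the index $\ep$ until Section \ref{passage}. Define $w$ by
\begin{equation}\label{w_eq}
\cL w=-gw,\qquad\partial_nw=0,\qquad w(0)=w_{0,\ep},
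\end{equation}
with $g$ from \eqref{g}. Proposition \ref{parabolic} applies by \eqref{u_est}, and $0\le w\le1$. Set
\[
\cE=(64M^2+4\vr^2)|\nabla w|^2+w^2|\nabla\vr|^2,\qquad E(t)=\int_\Omega d^4\cE\dd x.
\]
For fixed $\ep$, the function $\cE$ is continuous on $\overline{Q_T}$. Testing \eqref{w_eq} by $w$, and using \eqref{energy} and \eqref{prepared}, we get
\begin{equation}\label{eps_est}
\ep\int_{Q_T}\Big(\cE+\frac{|\nabla\vr|^2}\vr\Big)\dd x\dd t\le C,\qquad E(0)\le C.
\end{equation}
The central estimate is the following.

\begin{prop}\label{key}
$\displaystyle\sup_{t\le T}E(t)+\sum_i\int_{Q_T}d^4w^2|\nabla p_i|^2\dd x\dd t\le C$.
\end{prop}

It is a consequence of three lemmas, one for each of the equations.

\subsection{The momentum equation}

We use the div--curl lemma of Coifman, Lions, Meyer and Semmes \cite{CLMS}, combined with the duality of the Hardy space and $BMO$ \cite{FS}. For $h\in BMO(\mathbb{R}^3)$ and $\zeta,\psi\in C^1_c(\mathbb{R}^3)$ it states that
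\begin{equation}\label{clms}
\Big|\int_{\mathbb{R}^3}h\,(\partial_i\zeta\,\partial_l\psi-\partial_l\zeta\,\partial_i\psi)\dd x\Big|\le C\|h\|_{BMO}\|\nabla\zeta\|_{L^2}\|\nabla\psi\|_{L^2}.
\end{equation}

\begin{lem}\label{ell_lem}
Let $p\in H^1(\Omega)\cap L^\infty(\Omega)$, $u=\cS p$, and let $w\in C^1(\overline\Omega)$ with $0\le w\le1$. Then $u\in H^2_\loc(\Omega)$ and
\[
\|d^2w\nabla^2u\|_2\le C\|d^2w\nabla p\|_2+C\|p\|_\infty\big(1+\|d^2\nabla w\|_2\big),
\]
where $C$ does not depend on $p$ or $w$.
\end{lem}

\begin{proof}
Let $\Phi$ be the Newtonian potential of $p$ extended by zero, so that $\Delta\Phi=p$ in $\Omega$. Then $\Phi\in H^3_\loc(\Omega)$, and $\nabla^2\Phi$ is bounded in $L^2(\mathbb{R}^3)\cap BMO(\mathbb{R}^3)$ by $C\|p\|_\infty$.

Take $\zeta\in C^1_c(\Omega)$ and put $V_{ijk}=\zeta\,\partial_i\partial_j\partial_k\Phi\in L^2(\mathbb{R}^3)$. This tensor is symmetric, and $\sum_lV_{llk}=\zeta\partial_kp$. For $\psi\in C_c^\infty(\mathbb{R}^3)$, integration by parts gives
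\[
\langle\partial_lV_{ijk}-\partial_iV_{ljk},\psi\rangle=\int_{\mathbb{R}^3}\partial_j\partial_k\Phi\,(\partial_i\zeta\,\partial_l\psi-\partial_l\zeta\,\partial_i\psi)\dd x.
\]
Let $\widehat V(\xi)$ be the Fourier transform of $V$, and $\sigma=\xi/|\xi|$. By \eqref{clms} and Plancherel's theorem,
\[
\|\sigma_l\widehat V_{ijk}-\sigma_i\widehat V_{ljk}\|_{L^2}\le C\|p\|_\infty\|\nabla\zeta\|_2\qquad\text{for all }i,j,k,l.
\]
By symmetry of $V$ and $|\sigma|=1$,
\[
\widehat V_{ijk}=\sigma_i\sigma_j\sum_l\widehat V_{llk}+\sum_l\sigma_l\big(\sigma_l\widehat V_{ijk}-\sigma_i\widehat V_{ljk}\big)+\sigma_i\sum_l\big(\sigma_l\widehat V_{jlk}-\sigma_j\widehat V_{llk}\big).
\]
Therefore
\[
\|\zeta\nabla^3\Phi\|_2\le C\|\zeta\nabla p\|_2+C\|p\|_\infty\|\nabla\zeta\|_2.
\]
We take $\zeta=(d-\eta)_+^2w$ and let $\eta\to0$. This gives the asserted bound with $\nabla\Phi$ in place of $u$.

The remainder $v=u-\nu^{-1}\nabla\Phi$ solves $\mu\Delta v+(\mu+\lambda)\nabla\ddiv v=0$ in $\Omega$, so it is smooth there. Note that $\mu+\lambda>0$. Testing the equation for $\partial_kv$ by $(d-\eta)_+^2\partial_kv$ and letting $\eta\to0$, we get $\|d\nabla^2v\|_2\le C\|\nabla v\|_2\le C\|p\|_\infty$. This completes the proof.
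\end{proof}

\subsection{The continuity equation and the weight}

\begin{lem}\label{E_lem}
For $t\le T$,
\[
E(t)\le C+C\int_0^tE\dd s+C\int_{Q_t}d^4w^2|\nabla p|^2\dd x\dd s.
\]
\end{lem}

\begin{proof}
For fixed $\ep$, Lemma \ref{ell_lem} with weight $1$ shows that $\ddiv u$ and $g$ belong to $L^2(0,T;H^1_\loc)$. Then so do $(\partial_t-\ep\Delta)\vr$ and $(\partial_t-\ep\Delta)w$. By interior regularity for the heat equation, $\nabla\vr$ and $\nabla w$ have one time derivative and two space derivatives in $L^2_\loc(Q_T)$. Together with Proposition \ref{parabolic}, this justifies the following computations almost everywhere.

We use the rule $\cL(v_1v_2)=v_1\cL v_2+v_2\cL v_1-2\ep\nabla v_1\cdot\nabla v_2$. From \eqref{total} and \eqref{w_eq},
\begin{align*}
\cL\vr^2&=-2\vr^2\ddiv u-2\ep|\nabla\vr|^2,\qquad\cL w^2=-2gw^2-2\ep|\nabla w|^2,\\
\cL|\nabla\vr|^2&\le2\big(|\nabla u|+|\ddiv u|\big)|\nabla\vr|^2+2\vr|\nabla\ddiv u||\nabla\vr|-2\ep|\nabla^2\vr|^2,\\
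\cL|\nabla w|^2&\le2\big(|\nabla u|-g\big)|\nabla w|^2+2w|\nabla g||\nabla w|-2\ep|\nabla^2w|^2.
\end{align*}
Let $X=|\nabla\vr||\nabla w|$. The terms of $\cL\cE$ that carry the factor $\ep$ are bounded by $\ep$ times
\begin{multline*}
\big(-128M^2|\nabla^2w|^2+32MX|\nabla^2w|-8X^2\big)+\big(-2w^2|\nabla^2\vr|^2+8wX|\nabla^2\vr|-2X^2\big)\\
=-2\big(8M|\nabla^2w|-X\big)^2-2\big(w|\nabla^2\vr|-2X\big)^2\le0.
\end{multline*}
This is the purpose of the convex factor $64M^2+4\vr^2$, a device from Bernstein's method. Since $|\nabla u|-g=-2|b|$ and $\ddiv u$ is bounded, the remaining terms give
\begin{equation}\label{pointwise}
\cL\cE\le(C-4|b|)\,\cE+Cw\big(|\nabla g|+|\nabla^2u|\big)\sqrt{\cE}.
\end{equation}

We have $d^2|\nabla g|\le d^2|\nabla^2u|+C(|\nabla u|+|u|)$. Lemma \ref{ell_lem} and \eqref{u_est} therefore imply
\begin{equation}\label{source}
\big\|d^2w\big(|\nabla g|+|\nabla^2u|\big)\big\|_2\le C\big(1+\sqrt E+\|d^2w\nabla p\|_2\big).
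\end{equation}
Multiply \eqref{pointwise} by $(d-\eta)_+^4\in C^2_c(\Omega)$, integrate by parts and let $\eta\to0$. The limit is allowed because $\cE$ is bounded for fixed $\ep$. We obtain
\[
E(t)\le E(0)+\int_{Q_t}\cE\,\big(\ddiv(d^4u)+\ep\Delta d^4+(C-4|b|)d^4\big)\dd x\dd s+C\int_0^t\big(1+\sqrt E+\|d^2w\nabla p\|_2\big)\sqrt E\dd s.
\]
Finally, $\ddiv(d^4u)=d^4(4b+\ddiv u)\le d^4(4|b|+C)$, and the term with $\ep\Delta d^4$ is bounded by \eqref{eps_est}. The lemma follows.
\end{proof}

\subsection{The equations for the components}

Define $\cD=\sum_ip_i'(\vr_i)|\nabla\vr_i|^2/\vr_i$. Since $\gamma_i\ge1$ and $\vr\le M$, we have $\vr_ip_i'(\vr_i)\le C\vr$, and so
\begin{equation}\label{pD}
\sum_i|\nabla p_i|^2\le C\vr\,\cD.
\end{equation}

\begin{lem}\label{D_lem}
For $t\le T$,
\[
\int_{Q_t}d^4w^2\vr\,\cD\dd x\dd s\le C+C\int_0^tE\dd s.
\]
\end{lem}

\begin{proof}
Let $\psi=d^4w^2\vr$. The factor $\vr$ will cancel the denominator in $F_i$. From \eqref{total}, \eqref{w_eq} and the product rule,
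\begin{equation}\label{psi}
|\cL\psi|\le C(1+g+\ep\cE),\qquad|\nabla\psi|^2\le C(1+d^4\cE),\qquad|\nabla\psi|^2\le C\psi\Big(1+\cE+\frac{|\nabla\vr|^2}\vr\Big).
\end{equation}
For $0<\delta<1$ put $\ell_i=\log(\vr_i+\delta)$ and $\Theta=\sum_i\big((\vr_i+\delta)\ell_i-\vr_i\big)$. The functions $\Theta$, $\vr_i\ell_i$ and $(\vr_i+\delta)\ell_i^2$ are bounded uniformly in $\delta$.

We test \eqref{approxweak} by $\psi\ell_i\in L^2(0,T;H^1)$ and sum over $i$. Since $\nabla\Theta=\sum_i\ell_i\nabla\vr_i$, and $\psi$ and $\nabla\psi$ vanish on $\partial\Omega$, the result is
\begin{multline}\label{entropy}
\ddt\int_\Omega\psi\Theta\dd x+\sum_i\int_\Omega\psi\Big(F_i\cdot\nabla\ell_i+\ep\frac{|\nabla\vr_i|^2}{\vr_i+\delta}\Big)\dd x=\int_\Omega\Theta\,(\cL\psi+\psi\ddiv u)\dd x\\
+\sum_i\int_\Omega\psi\ell_i(\omega_i-\vr_i\ddiv u)\dd x-\sum_i\int_\Omega\ell_i(F_i+2\ep\nabla\vr_i)\cdot\nabla\psi\dd x.
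\end{multline}
Integrate over $(0,t)$. The first term on the right is bounded by \eqref{psi}, \eqref{u_est} and \eqref{eps_est}. The second is bounded from above by \eqref{react}. For the third, \eqref{psi} and Young's inequality give
\begin{align*}
|\ell_iF_i\cdot\nabla\psi|&\le\frac{|F_i|^2}{\vr_i}+C(1+d^4\cE),\\
2\ep|\ell_i\nabla\vr_i\cdot\nabla\psi|&\le\ep\psi\frac{|\nabla\vr_i|^2}{\vr_i+\delta}+C\ep\Big(1+\cE+\frac{|\nabla\vr|^2}\vr\Big).
\end{align*}
Using \eqref{energy} and \eqref{eps_est}, we conclude that, uniformly in $\delta$,
\[
\int_{Q_t}\psi\sum_iF_i\cdot\nabla\ell_i\dd x\dd s\le C+C\int_0^tE\dd s.
\]
By \eqref{flux}, the integrand on the left equals
\[
d^4w^2\Big(\vr\sum_i\frac{p_i'(\vr_i)}{\vr_i+\delta}|\nabla\vr_i|^2-\nabla p\cdot\sum_i\frac{\vr_i}{\vr_i+\delta}\nabla\vr_i\Big).
\]
As $\delta\to0$, the first sum increases to $\cD$ and the second converges to $\nabla\vr$ in $L^2(Q_T)$. Hence
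\[
\int_{Q_t}d^4w^2\vr\,\cD\dd x\dd s\le C+C\int_0^tE\dd s+\int_{Q_t}d^4w^2\nabla p\cdot\nabla\vr\dd x\dd s<\infty.
\]
By \eqref{pD}, $|\nabla p\cdot\nabla\vr|\le\frac12\vr\cD+C|\nabla\vr|^2$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Lemmas \ref{E_lem} and \ref{D_lem}, together with \eqref{pD}, give $E(t)\le C+C\int_0^tE\dd s$. Gronwall's lemma bounds $E$. The bound on $\nabla p_i$ then follows from Lemma \ref{D_lem} and \eqref{pD}.
\end{proof}

\subsection{The limit $\ep\to0$}\label{passage}

\begin{proof}[Proof of Theorem \ref{conv_th}]
We restore the index $\ep$, and choose subsequences diagonally in $T$.

\smallskip
{\bf Step I. The weight.} By Proposition \ref{key}, $w_\ep$ is bounded in $L^\infty(0,T;H^1_\loc)$. By \eqref{w_eq}, \eqref{u_est} and \eqref{eps_est}, $\partial_tw_\ep$ is bounded in $L^2(0,T;(H^1)^*)$. Since $0\le w_\ep\le1$, the Aubin--Lions--Simon lemma \cite{Si} gives $w_\ep\to w$ in $C([0,T];L^2(\Omega))$ and a.e. Also $d^2\nabla w_\ep\rightharpoonup d^2\nabla w$ weakly-$*$ in $L^\infty(0,T;L^2)$.

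For $\eta>0$ let $\Lambda_\ep=\log\frac{1+\eta}{w_\ep+\eta}\ge0$. Then $\partial_n\Lambda_\ep=0$ and
\begin{equation}\label{Lambda}
\cL\Lambda_\ep=\frac{g_\ep w_\ep}{w_\ep+\eta}-\ep|\nabla\Lambda_\ep|^2\le g_\ep.
\end{equation}
By \eqref{u_est} and Gronwall's lemma, $\int_\Omega\Lambda_\ep(t)\dd x\le C+C\int_\Omega\Lambda_\ep(0)\dd x$. Letting $\ep\to0$, we get
\[
\big|\{w(t)=0\}\big|\le\frac C{\log(1+1/\eta)}\Big(1+\int_\Omega\log\frac{1+\eta}{w_0+\eta}\dd x\Big).
\]
Since $w_0>0$ a.e., the right-hand side tends to zero with $\eta$, by dominated convergence. So $w(t)>0$ a.e.\ for every $t$.

\smallskip
{\bf Step II. The densities.} By \eqref{energy}, $\partial_t\vr_{i,\ep}$ is bounded in $L^2(0,T;(H^1)^*)$. We may thus assume that $\vr_{i,\ep}\to\vr_i$ weakly-$*$ in $L^\infty(Q_T)$ and strongly in $C([0,T];(H^1)^*)$. By Proposition \ref{key}, $d^2w_\ep p_i(\vr_{i,\ep})$ is bounded in $L^2(0,T;H^1)$. On the other hand, $d^2w_\ep p_i(\vr_i)$ converges strongly in $L^2(Q_T)$. Pairing each of them with $\vr_{i,\ep}-\vr_i$, we obtain
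\[
\int_{Q_T}d^2w_\ep\big(p_i(\vr_{i,\ep})-p_i(\vr_i)\big)(\vr_{i,\ep}-\vr_i)\dd x\dd t\to0.
\]
The integrand is nonnegative, so along a subsequence it tends to zero a.e. As $p_i$ is strictly increasing and $w_\ep\to w>0$ a.e., it follows that $\vr_{i,\ep}\to\vr_i$ a.e., and hence in every $L^q(Q_T)$, $q<\infty$.

By \eqref{elliptic}, $u_\ep\to u=\cS p(\vec\vr\,)$ in $L^q(0,T;W^{1,q})$. By Hardy's inequality, $g_\ep\to g$ in $L^q(Q_T)$. Thus \eqref{w_eq} turns into \eqref{weight_eq} in the limit.

\smallskip
{\bf Step III. The fluxes.} By \eqref{energy}, $F_{i,\ep}/\sqrt{\vr_{i,\ep}}\rightharpoonup J_i$ in $L^2(Q_T)$ for some $J_i$. Hence $F_{i,\ep}\rightharpoonup F_i=\sqrt{\vr_i}\,J_i$. The sequence $\ep\nabla\vr_{i,\ep}$ is bounded in $L^2(Q_T)$ and tends to zero in distributions, so it tends to zero weakly in $L^2(Q_T)$. We can therefore pass to the limit in \eqref{approxweak} and obtain \eqref{weak}.

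Write $p_{i,\ep}=p_i(\vr_{i,\ep})$. By Proposition \ref{key} and Steps I and II, $wp_i\in L^2(0,T;H^1_\loc)$ and
\[
d^2w_\ep\nabla p_{i,\ep}=d^2\big(\nabla(w_\ep p_{i,\ep})-p_{i,\ep}\nabla w_\ep\big)\rightharpoonup d^2\big(\nabla(wp_i)-p_i\nabla w\big)=d^2w\nabla p_i\quad\text{in }L^2(Q_T).
\]
Now consider the identity
\[
d^2w_\ep\vr_\ep\,F_{i,\ep}=\vr_\ep\,(d^2w_\ep\nabla p_{i,\ep})-\vr_{i,\ep}\sum_j(d^2w_\ep\nabla p_{j,\ep}).
\]
Each term is the product of a bounded, a.e.\ convergent factor and a weakly convergent one. In the limit we divide by $d^2w>0$ and find $\vr F_i=\vr\nabla p_i-\vr_i\nabla p$ a.e. This is the flux law on $\{\vr>0\}$. On $\{\vr=0\}$ we have $F_i=\sqrt{\vr_i}\,J_i=0$. There also $\nabla p_i=0$, because $\nabla(wp_i)$ vanishes a.e.\ on $\{wp_i=0\}$. So the flux law holds a.e., and the limit is a global weak solution. The bounds in (a) and (b) follow from Lemma \ref{energy_lem} and Proposition \ref{key} by lower semicontinuity.

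\smallskip
{\bf Step IV. Property (c).} Let $w_{0,\ep}=1$, so that $\Lambda_\ep(0)=0$. By \eqref{u_est}, there is $c_0>0$ such that $\int_\Omega e^{c_0g_\ep}\dd x\le C$, with constants independent of $\ep$ and $T$. For $\tau>0$ put $Y=\exp\big(c_0\Lambda_\ep/(t+\tau)\big)$. Using \eqref{Lambda}, the convexity of the exponential and $1+y\le e^y$, we get
\[
\cL\big((t+\tau)Y\big)\le Y(1+c_0g_\ep-\log Y)\le e^{c_0g_\ep}.
\]
Since $\ddiv u_\ep$ is bounded and $Y(0)=1$, Gronwall's lemma gives $(t+\tau)\int_\Omega Y\dd x\le Ce^{Ct}(t+\tau)$. Letting $\tau,\eta\to0$, we arrive at
\[
\int_\Omega w_\ep(t)^{-c_0/t}\dd x\le Ce^{Ct}.
\]
By Fatou's lemma the same holds for $w$. If $\frac1s=\frac1r-\frac12$, this estimate bounds $w_\ep^{-1}$ in $L^\infty(0,T_r;L^s)$. By Proposition \ref{key} and H\"older's inequality, $d^2\nabla p_{i,\ep}$ is bounded in $L^2(0,T_r;L^r)$. This proves (c).
\end{proof}

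\begin{proof}[Proof of Theorem \ref{main_th}]
Let $e^{t\Delta}$ be the Neumann heat semigroup, and define
\begin{equation}\label{approx_data}
w_{0,\ep}=e^{\ep\Delta}w_0,\qquad\vr_{0,i,\ep}=\ep+\frac{e^{\ep\Delta}(w_0\vr_{0,i})}{w_{0,\ep}}.
\end{equation}
By the strong maximum principle, $0<w_{0,\ep}\le1$ in $\overline\Omega$. By Schauder theory, the functions in \eqref{approx_data} belong to $C^2(\overline\Omega)$, and their normal derivatives vanish. So the data are admissible, and $\vr_{0,\ep}\le N+\|\vr_0\|_\infty$.

Since $w_0>0$ a.e., $\vr_{0,i,\ep}\to\vr_{0,i}$ in measure, and hence in $L^2$. The semigroup is a contraction on $H^1$, and
\[
w_{0,\ep}\nabla\vr_{0,\ep}=\nabla e^{\ep\Delta}(w_0\vr_0)-(\vr_{0,\ep}-N\ep)\nabla w_{0,\ep}.
\]
Thus \eqref{data} implies \eqref{prepared}. If $w_0=1$, then $w_{0,\ep}=1$. It remains to apply Theorem \ref{appr_th} and then Theorem \ref{conv_th}.
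\end{proof}

\section{The case of diffusing and non-diffusing components}\label{nondiff}

Finally we consider the variant from \cite[Section 5]{MNS}, in which only the first $N_1$ components diffuse. Let $\vr^{(1)}=\sum_{i\le N_1}\vr_i$ and $p^{(1)}=\sum_{i\le N_1}p_i$, and replace the flux law by
\begin{equation}\label{flux2}
F_i=\nabla p_i-\frac{\vr_i}{\vr^{(1)}}\nabla p^{(1)}\quad(i\le N_1),\qquad F_j=0\quad(j>N_1).
\end{equation}
The role of $\vr$ is now played by the vector $Z=(\vr^{(1)},\vr_{N_1+1},\dots,\vr_N)$. We assume that the $\omega_j$ are of class $C^1$ and that, on bounded sets,
\begin{equation}\label{omega3}
\Big|\frac{\partial\omega_j}{\partial\vr_i}\Big|^2\le C\vr^{(1)}\vr_i^{\gamma_i-2}\qquad\text{for }i\le N_1<j\text{ and }\vr_i>0.
\end{equation}
This is automatic if the diffusing components are ideal gases, or if the non-diffusing ones are inert. It also holds for the reaction $A+B\to C$ with rate proportional to $\vr_1\vr_2$, when the reagents diffuse and $\gamma_1,\gamma_2\le2$.

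\begin{tw}
Assume \eqref{omega}, \eqref{gammas} and \eqref{omega3}. Let $0\le\vr_{0,i}\in L^\infty(\Omega)$, and let \eqref{data} hold with $Z|_{t=0}$ in place of $\vr_0$. Then the conclusions of Theorem \ref{main_th} hold for the fluxes \eqref{flux2}.
\end{tw}

\begin{proof}
The total density still satisfies \eqref{total}, so Lemma \ref{bound_lem} is unchanged. Section \ref{existence} applies with $F_j^\delta=0$ for $j>N_1$, and with the sums in the definition of $F_i^\delta$ restricted to the diffusing components. We use the data \eqref{approx_data}. The approximate solutions satisfy $|Z|\le M$ and
\[
\cL Z=-Z\ddiv u+R,\qquad R=\Big(-\sum_{j>N_1}\omega_j,\ \omega_{N_1+1},\dots,\omega_N\Big).
\]
Here $R$ is bounded, so $Z$ has the regularity of Proposition \ref{parabolic}. The first entry of $R$ equals $\sum_{i\le N_1}\omega_i\ge-C\vr^{(1)}$, so $\vr^{(1)}$ has a positive lower bound for fixed $\ep$. The proof of \eqref{energy} applies with $\vr^{(1)}$ and $p^{(1)}$ in place of $\vr$ and $p$. Testing the equation for $Z$ by $Z$ also bounds $\ep|\nabla Z|^2$ in $L^1(Q_T)$.

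In Section \ref{limit} we take
\[
\cE=(64M^2+4|Z|^2)|\nabla w|^2+w^2|\nabla Z|^2,\qquad\psi=d^4w^2\vr^{(1)},
\]
and restrict the sums in $\cD$ and $\Theta$ to $i\le N_1$. The bounds \eqref{eps_est} and \eqref{psi} persist with $\vr^{(1)}$ in place of $\vr$, and so does Lemma \ref{D_lem}. In Lemma \ref{E_lem} the terms with $\ep$ are treated as before, with $X=|\nabla Z||\nabla w|$. The right-hand side of \eqref{pointwise} acquires the terms
\[
8(Z\cdot R)|\nabla w|^2+2w^2\nabla R:\nabla Z\le C\cE+w^2|\nabla R|^2.
\]
By \eqref{omega3} and the argument for \eqref{pD},
\[
|\nabla R|^2+\sum_{i=1}^N|\nabla p_i|^2\le C\big(|\nabla Z|^2+\vr^{(1)}\cD\big).
\]
Hence Gronwall's lemma again yields Proposition \ref{key}, for all $N$ partial pressures. The passage to the limit is that of Section \ref{passage}, with $\vr^{(1)}$ and $p^{(1)}$ in the flux identity of Step III.
\end{proof}

\end{document}
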